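\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\DK}{\mathsf{D}K}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\ite}[3]{\mathbf{if}\ #1\ \mathbf{then}\ #2\ \mathbf{else}\ #3}

\title{Shifting Supermartingales:\\
A Short Proof of the Unique Fixed Point Rule for Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kura, Unno and Tsukada showed that a generalized ranking supermartingale forces
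an affine expectation transformer to have a unique fixed point below a given
bound, and they derived a rule for verifying lower bounds on probabilistic
programs. We prove both results by a single observation: adding a prefixed point
to a ranking supermartingale and subtracting a postfixed point preserves the
ranking inequality. Since ranking supermartingales are non-negative, this shift
cannot point downward at any state. The argument takes a few lines and uses no
iteration, series or continuity. It also shows that one of the four premises of
the rule can be deleted.
\end{abstract}

\section{Introduction}

Expectation-based calculi describe the termination probability, the expected
outcome and the expected runtime of a probabilistic loop as the least fixed point
$\mu K$ of a transformer $K$~\cite{MM05,KKMO18}. Every $\xi$ with
$K(\xi)\le\xi$ bounds $\mu K$ from above. The opposite inequality
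$\eta\le K(\eta)$ does not make $\eta$ a lower bound, and a sound rule needs an
extra premise~\cite{HKGK20}.

\begin{example}\label{ex:walk}
A walk on $\mathbb{N}$ steps down with probability $1/3$, steps up with
probability $2/3$, and stops at $0$. Its termination probability is the least
fixed point of
\[
  K(X)(x) \;:=\; \ite{x>0}{\tfrac13X(x-1)+\tfrac23X(x+1)}{1}.
\]
Both $2^{-x}$ and the constant $1$ are fixed points, but only the former is a
lower bound of $\mu K$. \qed
\end{example}

Kura, Unno and Tsukada~\cite{KUT26} found such a premise by generalizing ranking
supermartingales~\cite{CS13}. Put $\DK(X):=K(X)-K(\zero)$. For affine $K$ and a
finite-valued $r\ge\zero$, their rule reads
\begin{equation}\label{eq:rule}
  K(u)\le u \;\wedge\; \DK(r)+u\le r \;\wedge\; \eta\le u \;\wedge\;
  \eta\le K(\eta)
  \quad\Longrightarrow\quad \eta\le\mu K .
\end{equation}
They show that the first two premises leave $K$ with exactly one fixed point
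below $u$. Their proof establishes that $\DK$ is linear, identifies
$K^n(u)-K^n(\zero)$ with $(\DK)^n(u)$, and bounds the series
$\sum_n(\DK)^n(u)$ by $r$. It then passes to the limit with Kleene's theorem and
its dual, for which $K$ is assumed continuous and cocontinuous.

\paragraph{Our Approach.}
Instead of fixing one solution $r$ of the ranking inequality $\DK(r)+u\le r$ and
iterating, we look at the set of all its solutions. Suppose that
$\eta\le u$, $\eta\le K(\eta)$ and $K(\xi)\le\xi$. We check that
\[
  r \quad\longmapsto\quad r-\eta+\xi
\]
maps this set into itself. A non-empty set of non-negative real numbers cannot be
mapped into itself by a negative shift, so $\eta\le\xi$ at every state. Taking
$\xi=\mu K$ gives~\eqref{eq:rule}. The idea adapts a classical minimality
argument from potential theory; Section~\ref{sec:related} describes the
connection.

\paragraph{Contributions.}
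\begin{itemize}
\item We give a short, self-contained proof of the uniqueness theorem and the
  proof rule of~\cite[Corollary~3.7 and Theorem~4.1]{KUT26}. The convergence
  statement~\cite[Theorem~3.6]{KUT26}, on which the original proof rests, follows
  as a by-product.
\item We weaken the hypotheses. Uniqueness and the rule need no continuity, and
  the rule does not need $K(u)\le u$.
\end{itemize}

\paragraph{Outline.}
Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:unique} contains
the shifting argument, and Section~\ref{sec:rule} derives the rule and applies it
to two examples. Section~\ref{sec:related} compares the proof with earlier ones,
and Section~\ref{sec:conc} concludes.

\section{Expectations and Fixed-Point Equations}\label{sec:setting}

This section recalls the setting of~\cite{KUT26} and isolates the property of
transformers that we use.

\begin{notation}
For a set $D$ of states, $\E(D)$ is the set of \emph{expectations}
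$D\to[0,\infty]$, and $\zero$ is the zero expectation. Order, arithmetic and
infima are pointwise. As in~\cite{KUT26}, we set $0\cdot\infty=0$ and
$\infty-\infty=0$, so that $(a-b)+b=a$ whenever $a\ge b$. An expectation is
\emph{finite} if it never takes the value $\infty$. Only finite terms will be
cancelled from equations and inequalities.
\end{notation}

\subsection{Preliminaries}

Let $K\colon\E(D)\to\E(D)$. We call $\xi$ a \emph{prefixed point} if
$K(\xi)\le\xi$, and $\eta$ a \emph{postfixed point} if $\eta\le K(\eta)$. Since
$\E(D)$ is a complete lattice, the Knaster--Tarski theorem~\cite{Tarski55} says
that a monotone $K$ has a least fixed point $\mu K$, and that $\mu K$ lies below
every prefixed point. No other external result is used.

\begin{definition}
A function $K\colon\E(D)\to\E(D)$ is \emph{weakly affine} if it is monotone and
\[
  K(f)+K(g)\;=\;2\,K\bigl(\tfrac12(f+g)\bigr)
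  \qquad\text{for all } f,g\in\E(D).
\]
\end{definition}

In~\cite{KUT26}, $K$ is called \emph{affine} if it is monotone and preserves all
binary convex combinations, suprema of ascending sequences (continuity) and infima
of descending sequences (cocontinuity). Affine functions are thus weakly affine.

\subsection{Equation Systems}

An \emph{equation system} $E$ consists of finitely many equations
$X_i(x)=_\mu F_i$, where $X_i$ ranges over $\E(D_i)$ and the right-hand sides are
generated by
\[
  F \;::=\; X_j(e) \;\mid\; t \;\mid\; F+F \;\mid\; t\cdot F \;\mid\;
  \ite{\varphi}{F}{F}.
\]
Here $e$, $t$ and $\varphi$ are functions of $x$ alone, with values in $D_j$, in
$[0,\infty)$ and in the booleans, respectively. Let $D$ be the disjoint union of
the $D_i$, so that an element $f\in\E(D)$ assigns a value to every $X_j$. The
function $\sem{E}\colon\E(D)\to\E(D)$ is defined by letting $\sem{E}(f)(d)$, for
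$d\in D_i$, be the value of $F_i$ at $x=d$ under the assignment $f$.

\begin{lemma}\label{lem:syntax}
For every equation system $E$, the function $\sem{E}$ is weakly affine.
\end{lemma}
\begin{proof}
Fix $d$ and use induction on formulas. Constants and evaluations $f\mapsto f(d')$
are monotone and preserve midpoints. Both properties pass to sums and
non-negative multiples, and the branch chosen by a conditional does not depend
on $f$.
\end{proof}

\section{Uniqueness of Fixed Points by Shifting}\label{sec:unique}

Throughout this section, $K\colon\E(D)\to\E(D)$ is weakly affine, $u\in\E(D)$,
and $\DK(f):=K(f)-K(\zero)$.

\subsection{The Set of Ranking Supermartingales}

\begin{definition}
Let
\[
  R\;:=\;\{\,r\in\E(D)\mid \DK(r)+u\le r\,\}
  \qquad\text{and}\qquad
  \rho\;:=\;\inf R .
\]
A finite element of $R$ is called a \emph{$u$-ranking supermartingale} for
$K$~\cite{KUT26}.
\end{definition}

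Every element of $R$ lies above $u$, and hence $u\le\rho$. If a $u$-ranking
supermartingale exists, then $\rho$ is finite.

\begin{lemma}\label{lem:exchange}
If $f+g=f'+g'$, then $\DK(f)+K(g)=\DK(f')+K(g')$.
\end{lemma}
\begin{proof}
The two pairs have the same midpoint, so $K(f)+K(g)=K(f')+K(g')$. At a state
where $K(\zero)$ is finite, subtract it from both sides. At any other state,
$K(g)$ and $K(g')$ are both $\infty$ by monotonicity.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $K$ has a $u$-ranking supermartingale. If $\eta\le K(\eta)$,
$K(\xi)\le\xi$ and $\eta\le\rho$, then $\eta\le\xi$. The condition $\eta\le\rho$
holds in particular when $\eta\le u$.
\end{theorem}
\begin{proof}
Let $r\in R$. Since $\eta\le\rho\le r$, we can define the expectation
$r':=(r-\eta)+\xi$, which satisfies $r'+\eta=r+\xi$. By
Lemma~\ref{lem:exchange},
\[
  \DK(r')+u+\eta
  \;\le\; \DK(r')+u+K(\eta)
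  \;=\; \DK(r)+u+K(\xi)
  \;\le\; r+\xi
  \;=\; r'+\eta .
\]
As $\eta\le\rho$ is finite, we may cancel it and obtain $r'\in R$. Therefore
$\rho+\eta\le r'+\eta=r+\xi$. Taking the infimum over $r\in R$ gives
$\rho+\eta\le\rho+\xi$, and cancelling $\rho$ gives $\eta\le\xi$.
\end{proof}

\begin{corollary}[{\cite[Corollary~3.7]{KUT26}}]\label{cor:unique}
If $K(u)\le u$ and $K$ has a $u$-ranking supermartingale, then $K$ has exactly
one fixed point in $\{f\in\E(D)\mid f\le u\}$.
\end{corollary}
\begin{proof}
The fixed point $\mu K$ lies below $u$ by Knaster--Tarski. By
Theorem~\ref{thm:main}, any two fixed points below $u$ are each below the other.
\end{proof}

\subsection{Convergence of the Iterates}

For completeness, we also recover the convergence statement of~\cite{KUT26}.
Nothing else in this paper depends on it.

\begin{corollary}[{\cite[Theorem~3.6]{KUT26}}]\label{cor:decay}
If $K$ is affine and has a $u$-ranking supermartingale, then
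$(\DK)^n(u)\to\zero$ pointwise.
\end{corollary}
\begin{proof}
Put $L:=\DK$. At each state, $L$ is either $K$ minus a finite constant or
identically $0$. So $L$ is weakly affine and cocontinuous. Since
$L(\zero)=\zero$, we have $\mathsf{D}L=L$, and $L$ has the same $R$ and $\rho$ as
$K$. From $L(\rho)\le L(r)\le r$ for all $r\in R$ we get $L(\rho)\le\rho$. Hence
$L^n(\rho)$ decreases to a fixed point $\eta\le\rho$ of $L$.
Theorem~\ref{thm:main}, applied to $L$ with $\xi=\zero$, gives $\eta=\zero$.
Finally, $L^n(u)\le L^n(\rho)$.
\end{proof}

\section{The Reasoning Principle and Examples}\label{sec:rule}

The full rule of~\cite{KUT26} allows the given system to be replaced by an
under-approximation. Theorem~\ref{thm:main} covers this in the same step, because
$\xi$ only has to be a prefixed point.

\subsection{Proof Rule}

\begin{theorem}\label{thm:rule}
Let $E$ and $E'$ be equation systems over $D$, and let $u,\eta\in\E(D)$. Suppose
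that
\begin{enumerate}
\item[(i)] $\sem{E'}\le\sem{E}$,
\item[(ii)] $\sem{E'}$ has a $u$-ranking supermartingale, and
\item[(iii)] $\eta\le\sem{E'}(\eta)$ and $\eta\le u$.
\end{enumerate}
Then $\eta\le\mu\sem{E}$.
\end{theorem}
\begin{proof}
For $\xi:=\mu\sem{E}$ we have $\sem{E'}(\xi)\le\sem{E}(\xi)=\xi$. Apply
Theorem~\ref{thm:main} to $\sem{E'}$, which is weakly affine by
Lemma~\ref{lem:syntax}.
\end{proof}

\begin{remark}
Theorem~4.1 of~\cite{KUT26} is this statement with the additional premise
$\sem{E'}(u)\le u$. Without that premise, nothing is lost by choosing $u=\eta$.
For finite $r$, Rule~\eqref{eq:rule} then becomes
\begin{equation}\label{eq:short}
  \eta\le K(\eta) \;\wedge\; \DK(r)+\eta\le r
  \quad\Longrightarrow\quad \eta\le\mu K .
\end{equation}
Certificates thus have one function fewer. We do not claim that~\eqref{eq:short}
proves bounds that the original rule cannot reach through a suitable
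under-approximation.
\end{remark}

\subsection{Examples}

\begin{example}
We return to Example~\ref{ex:walk}, whose exact value was certified
in~\cite{KUT26}. Take $\eta(x)=2^{-x}$ and $r(x)=(3x+1)\,2^{-x}$. Then
$K(\eta)=\eta$ and $\DK(r)(x)=3x\,2^{-x}$, so $\DK(r)+\eta=r$.
Rule~\eqref{eq:short} gives $\eta\le\mu K$, and equality holds because $\eta$ is
a fixed point. \qed
\end{example}

\begin{example}
The expected runtime of the symmetric walk on $\mathbb{N}$ is the least fixed
point of
\[
  K(X)(x)\;:=\;\ite{x>0}{1+\tfrac12X(x-1)+\tfrac12X(x+1)}{0}.
\]
Fix an integer $N\ge1$, write $\bar x=\min\{x,N\}$, and take
$\eta(x)=\bar x(N-\bar x)$ and $r(x)=N^2\bar x(2N-\bar x)$. For $0<x<N$ we have
$K(\eta)(x)=\eta(x)\le N^2$ and $\DK(r)(x)=r(x)-N^2$. At all other states,
$\eta(x)=0$ and $\DK(r)(x)\le r(x)$, since $r$ attains its maximum at every
$x\ge N$. So~\eqref{eq:short} applies for every $N$, and $\mu K(x)=\infty$ for
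$x>0$. In particular, $K$ has no finite prefixed point, so Rule~\eqref{eq:rule}
cannot be applied to $K$ itself. \qed
\end{example}

\section{Related Work}\label{sec:related}

The notion of a $u$-ranking supermartingale, the uniqueness theorem and the proof
rule are due to Kura, Unno and Tsukada~\cite{KUT26}. Ordinary ranking
supermartingales were introduced into program analysis by Chakarov and
Sankaranarayanan~\cite{CS13}. Hark et al.~\cite{HKGK20} gave earlier lower-bound
rules based on uniform integrability and optional stopping.

The closest mathematical precedent is the potential theory of Markov
chains~\cite{KSK76,Hordijk74}, together with the theory of minimal non-negative
solutions of linear equations~\cite[Chapter~2]{Chen04}. When $\DK$ is given by a
non-negative kernel, $\rho$ is the potential $\sum_n(\DK)^n(u)$.
Theorem~\ref{thm:main} then corresponds to the classical fact that a finite
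potential has no non-zero non-negative subharmonic minorant. Subtracting a
harmonic function from a minimal supersolution is a familiar device in that
theory, and we claim no novelty for it. Our contribution is to shift all
solutions of the ranking inequality directly by $\xi-\eta$. The potential then
never has to be constructed, or even shown to belong to $R$.

Iterative proofs can also be made shorter than the one in~\cite{KUT26}. The
shortest we know of, for finite $\xi$ and $\eta\le u$, shows that
$\delta=\max\{\eta-\xi,0\}$ satisfies $\delta\le\DK(\delta)$, and deduces
$n\delta\le\sum_{k<n}(\DK)^k(u)\le r$ for all $n$. This still requires the
linearity of $\DK$, the passage to the positive part, and an induction on $n$.
The proof of Theorem~\ref{thm:main} needs none of these steps.

Bahari Kordabad et al.~\cite{KMSS26} recently used potential theory to certify
long-run average costs. They also observe that adding a harmonic function leaves
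the one-step decrements of a Lyapunov function unchanged. Their certificates
control the harmonic part through the decay of iterates and through an auxiliary
Markov chain.

\section{Conclusions}\label{sec:conc}

The uniqueness theorem and the lower-bound rule of~\cite{KUT26} follow from one
chain of inequalities and one infimum. The proof needs only that the transformer
is monotone and preserves midpoints. It also removes the prefixed point from the
certificate; whether this makes template-based synthesis faster remains to be
tested.

\end{document}
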